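\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{xcolor}
\usepackage[centerboxes]{ytableau}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\rem}{{\boldsymbol\rho}}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_Q}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\amaj}{amaj}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

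\title[Frobenius coordinates for a generalized conjugation]
{Frobenius coordinates for a generalized conjugation of integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albion, Eisenk\"olbl, Fischer, Gangl, H\"ongesberg, Krattenthaler and Rubey
proved that two statistics $r_s$ and $c_s$, which for $s=1$ count rows and
columns, are jointly symmetric on the partitions of $n$ with a given sequence
of non-zero remainders modulo~$s$. We refine this theorem to a complete system
of invariants. We define a rim removal modulo~$s$ and show that exactly one map
on partitions commutes with it, keeps the remainders, and interchanges $r_s$
and~$c_s$. This map is a size-preserving involution. It interchanges the two
statistics on all successive rims at once, and these data determine the
partition.

The resulting analogue of the Frobenius symbol has further consequences. The
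symmetry of two parameters is part of a symmetry of $s+1$ parameters, and the
successive rank theorem of Andrews and Bressoud extends to every~$s$.
\end{abstract}

\maketitle

\section{Introduction}

Conjugation of a partition exchanges the number of rows with the number of
columns. This is only the outermost trace of a finer symmetry. Conjugation
commutes with the removal of the rim, and so it exchanges the two rows of the
Frobenius symbol and fixes all diagonal hook lengths. Since a partition is
determined by its Frobenius symbol, the finer symmetry characterizes
conjugation.

Albion, Eisenk\"olbl, Fischer, Gangl, H\"ongesberg, Krattenthaler and
Rubey~\cite{AEF} found an analogue of the outermost symmetry for every positive
integer~$s$. They constructed an involution on the partitions of $n$ that keeps
the sequence of non-zero remainders modulo~$s$ and interchanges the number
$r_s$ of parts divisible by~$s$ with a column statistic~$c_s$.

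An older relative of this involution is a bijection of Stockhofe~\cite{Sto}. In
the form given by Xiong and Keith~\cite{XK}, it carries the partitions with
$c_s=0$ to those with $r_s=0$, again keeping the remainders. It was extended to
coloured partitions by Konan~\cite{Kon}, and it is refined and applied in
\cite{AK,FTY,NS}.

In this article we show that the finer symmetry also exists for every~$s$. We
introduce an operator $\partial$ that removes the rim of a partition in
segments of length~$s$. The remainder sequences of
$\lambda,\partial\lambda,\partial^2\lambda,\dots$, together with their values
of $r_s$ and $c_s$, take the place of the Frobenius symbol.
Theorem~\ref{main} says that these data determine~$\lambda$, and that
interchanging $r_s$ and $c_s$ throughout gives the data of another partition of
the same size. The main theorem of~\cite{AEF} is the statement about the first
term of the sequence. The involution that we obtain differs from the one
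in~\cite{AEF}, and it extends both conjugation and the Stockhofe--Keith map.

The article is organized as follows. Section~\ref{sec:2} contains the
definitions and the results. Besides Theorem~\ref{main}, these are a product
formula for the distribution of the analogues of the diagonal hook lengths
(Theorem~\ref{quasi}), which reveals a symmetry in $s+1$ parameters, and a
successive rank theorem for every~$s$ (Theorem~\ref{ranks}). In
Section~\ref{sec:3} we treat some special cases, the essential one being that
of a single rim (Lemma~\ref{onerim}). There we also show that another natural
candidate for a complete refinement, the exchange of all row lengths with all
column lengths, fails for every $s\ge2$. The involution is assembled in
Section~\ref{sec:4}. Theorems~\ref{quasi} and~\ref{ranks} are proved in
Sections~\ref{sec:5} and~\ref{sec:6}.

\section{Definitions and Results}\label{sec:2}

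We write $|\lambda|$ for the size, $\ell(\lambda)$ for the length and
$\lambda'$ for the conjugate of a partition~$\lambda$, and we put $\lambda_i=0$
for $i>\ell(\lambda)$. The empty partition is denoted by~$\emptyset$. A
positive integer $s$ is fixed throughout, and congruences are modulo~$s$ unless
stated otherwise.

Following~\cite{AEF}, the \Dfn{remainder sequence}
$\rem_s(\lambda)=(\rho_1,\dots,\rho_m)$ lists the non-zero remainders of
$\lambda_1,\lambda_2,\dots$ modulo~$s$, in this order. Any finite sequence
$\rem$ with entries in $\{1,\dots,s-1\}$ will be called a remainder sequence,
and $|\rem|$ denotes the sum of its entries. With
$g_i(\lambda)=\lfloor(\lambda_i-\lambda_{i+1})/s\rfloor$, the two statistics
of~\cite{AEF} are
\[
r_s(\lambda)=\#\{i\le\ell(\lambda):\lambda_i\equiv0\}
\qquad\text{and}\qquad
c_s(\lambda)=\sum_{i\ge1}g_i(\lambda).
\]
Indeed, $g_i(\lambda)$ is the number of cells in row $i$ with leg length zero
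and hook length divisible by~$s$.

We now define the \Dfn{$s$-rim removal} $\partial$. Let
\[
\pi_i=\lambda_i-s\,(g_i(\lambda)+1),
\]
so that \emph{$\pi_i$ is the largest integer that is less than $\lambda_{i+1}$
and congruent to $\lambda_i$}, and put
\[
(\partial\lambda)_i=\max(\pi_i,0).
\]
Since
$\pi_i-\pi_{i+1}=(\lambda_i-\lambda_{i+1}-s\,g_i(\lambda))+s\,g_{i+1}(\lambda)$,
we have
\begin{equation}\label{eq:shift}
\lfloor(\pi_i-\pi_{i+1})/s\rfloor=g_{i+1}(\lambda)\ge0 .
\end{equation}
In particular, $\partial\lambda$ is a partition. In the Ferrers diagram, one
deletes segments of length $s$ from the end of each row until the rim cells of
that row are gone; see Figure~\ref{fig:1}.

\begin{figure}[ht]
\[
\begin{ytableau}
{} & {} & {} & {} & {} & {} & {} & *(lightgray) & *(lightgray) & *(lightgray)\bullet\\
{} & {} & {} & {} & *(lightgray)\bullet & *(lightgray)\bullet & *(lightgray)\bullet
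 & *(lightgray)\bullet & *(lightgray)\bullet & *(lightgray)\bullet\\
{} & {} & *(lightgray)\bullet & *(lightgray)\bullet & *(lightgray)\bullet\\
*(lightgray)\bullet & *(lightgray)\bullet & *(lightgray)\bullet\\
*(lightgray)\bullet
\end{ytableau}
\]
\caption{For $s=3$ we have $\partial(10,10,5,3,1)=(7,4,2)$. The rim is dotted
and the deleted cells are shaded.}
\label{fig:1}
\end{figure}

The \Dfn{$s$-symbol} of $\lambda$ is the sequence of triples
\[
\bigl(\rem_s(\partial^i\lambda),\ r_s(\partial^i\lambda),\
c_s(\partial^i\lambda)\bigr),\qquad i=0,1,2,\dots.
\]
We put $\|\lambda\|=\sum_i\lfloor\lambda_i/s\rfloor$, so that
$|\lambda|=|\rem_s(\lambda)|+s\|\lambda\|$, and we call the numbers
\[
h_i(\lambda)=\|\partial^{i-1}\lambda\|-\|\partial^i\lambda\|,\qquad i\ge1,
\]
the \Dfn{$s$-hook lengths} of~$\lambda$. The non-zero ones are distinct (see
Lemma~\ref{words}). They form a set $H_s(\lambda)$ with sum $\|\lambda\|$. For
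$s=1$ the $s$-symbol is the Frobenius symbol with all entries increased
by~$1$, and $H_s(\lambda)$ is the set of diagonal hook lengths.

Our main result is the following.

\begin{theorem}\label{main}
Let $s$ be a positive integer. Every partition is determined by its $s$-symbol.
There is exactly one map $\lambda\mapsto\lambda^*$ from the set of all
partitions to itself such that
\begin{equation}\label{eq:main}
\rem_s(\lambda^*)=\rem_s(\lambda),\qquad
r_s(\lambda^*)=c_s(\lambda),\qquad
c_s(\lambda^*)=r_s(\lambda),\qquad
\partial(\lambda^*)=(\partial\lambda)^*.
\end{equation}
This map is an involution, and it preserves the size and all $s$-hook lengths.
\end{theorem}

Thus the involution fixes $\rem_s(\partial^i\lambda)$ and interchanges
$r_s(\partial^i\lambda)$ with $c_s(\partial^i\lambda)$ for all $i\ge0$
simultaneously. The case $i=0$ is \cite[Theorem~1]{AEF}. The refinement is
complete, in the sense that the statistics involved separate all partitions.

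\begin{example}\label{ex:1}
Let $s=3$ and $\lambda=(19,16,14,12,7,5,4,3)$, a partition of~$80$. In the
table below, $\mu=\partial^i\lambda$.
\[
\begin{array}{c|l|l|c|c|c|l}
i&\mu&\rem_3(\mu)&r_3(\mu)&c_3(\mu)&h_{i+1}(\lambda)&\mu^*\\ \hline
0&(19,16,14,12,7,5,4,3)&112121&2&3&10&(13,13,12,11,10,8,7,3,3)\\
1&(13,13,11,6,4,2,1)&112121&1&1&6&(10,10,9,8,7,5,1)\\
2&(10,10,5,3,1)&1121&1&1&5&(7,7,6,5,4)\\
3&(7,4,2)&112&0&1&3&(4,4,3,2)\\
4&(1,1)&11&0&0&0&(1,1)
\end{array}
\]
The involution of~\cite{AEF} sends $\lambda$ to $(16,13,12,11,10,8,6,3,1)$
instead.
\end{example}

The proof of Theorem~\ref{main} also gives inequalities.

\begin{corollary}\label{unimodal}
Fix a remainder sequence $\rem$ and a finite set $H$ of positive integers. Let
$N(r,c)$ be the number of partitions $\lambda$ with $\rem_s(\lambda)=\rem$,
$H_s(\lambda)=H$ and $(r_s(\lambda),c_s(\lambda))=(r,c)$. Then $N(r,c)=N(c,r)$,
and $N(r-1,c+1)\le N(r,c)$ for $1\le r\le c$.
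\end{corollary}

To state the distribution of the $s$-hook lengths, we recall Gessel's
\Dfn{fundamental quasisymmetric functions}~\cite{Ges}, written with decreasing
indices. For $A\subseteq\{1,\dots,N-1\}$ let
\[
F_{N,A}=\sum_{\substack{i_1\ge\dots\ge i_N\ge0\\ i_j>i_{j+1}\text{ for }j\in A}}
z_{i_1}\cdots z_{i_N}.
\]
These series are linearly independent. For a word $w=w_1\cdots w_N$ over a
totally ordered alphabet, $\Asc(w)=\{j:w_j<w_{j+1}\}$ is its \Dfn{ascent set},
and $\amaj(w)$ is the sum of the elements of $\Asc(w)$.

\begin{theorem}\label{quasi}
Let $\rem$ be a remainder sequence of length $m$, let $r,c\ge0$, and put
$N=m+r+c$. Let $\mathcal P(\rem,r,c)$ be the set of partitions $\lambda$ with
$\rem_s(\lambda)=\rem$, $r_s(\lambda)\le r$ and $c_s(\lambda)\le c$. Then
$H_s(\lambda)\subseteq\{1,\dots,N-1\}$ for all such $\lambda$, and
\[
\sum_{\lambda\in\mathcal P(\rem,r,c)}F_{N,H_s(\lambda)}
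=F_{m,\Asc(\rem)}\,F_{r,\emptyset}\,F_{c,\emptyset}.
\]
\end{theorem}

From now on $Q=q^s$, $(t;Q)_n=\prod_{i=0}^{n-1}(1-tQ^i)$, and
$\left[\begin{smallmatrix}n\\k\end{smallmatrix}\right]_Q
=(Q;Q)_n/\bigl((Q;Q)_k(Q;Q)_{n-k}\bigr)$.

\begin{corollary}\label{full}
\textup{(i)} Fix a finite set $H$ of positive integers. The number of
partitions $\lambda$ that have exactly $m_j$ parts congruent to $j$ for
$1\le j\le s-1$, and satisfy $r_s(\lambda)\le m_0$, $c_s(\lambda)\le m_s$ and
$H_s(\lambda)=H$, is invariant under all permutations of $m_0,m_1,\dots,m_s$.

\textup{(ii)} In the notation of Theorem~\ref{quasi}, with $d=\#\Asc(\rem)$, we
have
\[
\sum_{\lambda\in\mathcal P(\rem,r,c)}t^{\#H_s(\lambda)}q^{|\lambda|}
=q^{|\rem|}Q^{\amaj(\rem)}(t;Q)_{N+1}
\sum_{n\ge d}t^n\qbin{n-d+m}{m}\qbin{n+r}{r}\qbin{n+c}{c}
\]
and
\begin{equation}\label{eq:trinomial}
\sum_{\lambda\in\mathcal P(\rem,r,c)}q^{|\lambda|}
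=q^{|\rem|}Q^{\amaj(\rem)}\frac{(Q;Q)_{m+r+c}}{(Q;Q)_m(Q;Q)_r(Q;Q)_c}.
\end{equation}
\end{corollary}

Formula~\eqref{eq:trinomial} is a cumulative form of the generating function in
\cite[Theorem~3]{AEF}. Its case $c=0$, summed over the rearrangements
of~$\rem$, appears in \cite[Sec.~2]{NS}.

Our last theorem is of Rogers--Ramanujan type. For each $i\ge1$ with
$\partial^{i-1}\lambda\ne\emptyset$, the \Dfn{$i$-th successive $s$-rank} of
$\lambda$ is
\[
\delta_i(\lambda)=c_s(\partial^{i-1}\lambda)-r_s(\partial^{i-1}\lambda).
\]
We put $\varepsilon_i(\lambda)=1$ if the smallest part of
$\partial^{i-1}\lambda$ is divisible by~$s$, and $\varepsilon_i(\lambda)=0$
otherwise.

\begin{theorem}\label{ranks}
Let $M$ and $k$ be integers with $0<k<M/2$, and let $\rem$ be a remainder
sequence. Among the partitions of $n$ with remainder sequence $\rem$, those
whose successive $s$-ranks all satisfy
\begin{equation}\label{eq:ranks}
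1-k+\varepsilon_i(\lambda)\ \le\ \delta_i(\lambda)\ \le\
M-k-1-\varepsilon_i(\lambda)
\end{equation}
are equinumerous with those that have no part congruent to $0$ or $\pm ks$
modulo~$Ms$.
\end{theorem}

The case $s=1$ is the theorem of Andrews~\cite{And} and Bressoud~\cite{Bre}:
\emph{for $0<k<M/2$, the partitions $\nu$ of $n$ with
$2-k\le\nu_i-\nu_i'\le M-k-2$ for all diagonal cells $(i,i)$ of $\nu$ are
equinumerous with the partitions of $n$ that have no part congruent to $0$ or
$\pm k$ modulo~$M$.} Our proof uses this case.

\begin{example}
Let $s=2$, $M=5$, $k=2$ and $n=6$. The partitions that violate~\eqref{eq:ranks}
are $(6)$, $(2,2,2)$ and $(2,2,1,1)$. The partitions with a part congruent to
$0$ or $\pm4$ modulo~$10$ are $(6)$, $(4,2)$ and $(4,1,1)$. In both lists, two
partitions have empty remainder sequence and one has remainder
sequence~$(1,1)$.
\end{example}

One might hope for a different complete refinement of \cite[Theorem~1]{AEF}.
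Let $\row_s(\lambda)$ be the partition formed by the parts of $\lambda$
divisible by~$s$, each divided by~$s$. Let $\col_s(\lambda)$ be the partition
in which $i$ occurs $g_i(\lambda)$ times. Their lengths are $r_s(\lambda)$ and
$c_s(\lambda)$, and for $s=1$ they are $\lambda$ and $\lambda'$. In general,
however, they cannot be interchanged.

\begin{proposition}\label{rowcol}
The partitions with remainder sequence $\rem$ admit a size-preserving bijection
that interchanges $\row_s$ and $\col_s$ if and only if $\rem$ is strictly
increasing. For $s\ge2$, there is no bijection on the set of all partitions of
$2s+2$ that interchanges $\row_s$ and $\col_s$.
\end{proposition}

\begin{remark}
Several ideas used here have precedents. Defining an involution by removing
rims repeatedly and transforming the resulting symbol goes back to
Mullineux~\cite{Mul}, whose rims and involution are different from ours. If all
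parts have the same non-zero remainder, then $\partial$ removes the outer hook
of the $s$-modular diagram. For $s=2$ this is the step behind Bessenrodt's
description~\cite{Bes} of Sylvester's bijection.

For $s=1$, the encoding of partitions by words in Section~\ref{sec:5} is the
classical one that comes from Foata's transformation and from the work of
Burge~\cite{Bur}; see \cite{CES,SS}, where it is applied to successive ranks.
On these words our involution is a Bender--Knuth move~\cite{BK}.

Finally, Stockhofe's bijection~\cite{Sto} is defined on all partitions. We know
it only from the accounts in \cite{AK,XK}, which describe its restriction to
partitions with $c_s=0$. There it agrees with our involution (see
Section~\ref{sec:flat}). We do not know whether the two maps agree elsewhere.
\end{remark}

\section{Some special cases}\label{sec:3}

In this section we first look at partitions into multiples of~$s$. We then
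describe all the ways of adding one rim to a given partition, which is the step
on which everything else rests. The last two subsections relate this step to
the Stockhofe--Keith map and prove Proposition~\ref{rowcol}.

\subsection{The case of the empty remainder sequence}\label{sec:empty}

Let $\lambda=(s\nu_1,s\nu_2,\dots)$, for short $\lambda=s\nu$. Then
$\pi_i=s(\nu_{i+1}-1)$, so $\partial$ deletes the first row and the first
column of~$\nu$. For each diagonal cell $(i,i)$ of $\nu$ we obtain
\[
r_s(\partial^{i-1}\lambda)=\nu_i'-i+1,\qquad
c_s(\partial^{i-1}\lambda)=\nu_i-i+1.
\]
Hence $\delta_i(\lambda)=\nu_i-\nu_i'$ and $\varepsilon_i(\lambda)=1$, and
$h_i(\lambda)$ is the hook length of $(i,i)$ in~$\nu$. The map
$s\nu\mapsto s\nu'$ satisfies~\eqref{eq:main}.

\subsection{The case of a single rim}

Let $\lambda\ne\emptyset$ and $\mu=\partial\lambda$. Since
$\mu_i\equiv\lambda_i$ for $i\le\ell(\mu)$, the sequence $\rem_s(\lambda)$ is
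the concatenation of $\rem_s(\mu)$ with some sequence
$\tau=(\tau_1,\dots,\tau_t)$, $t\ge0$. We put
\[
x=c_s(\lambda)-c_s(\mu),\qquad y=r_s(\lambda)-r_s(\mu),
\]
and call $(\tau,x,y)$ the \Dfn{outer layer} of~$\lambda$.

\begin{lemma}\label{onerim}
Fix a partition $\mu$. Taking the outer layer is a bijection from the non-empty
partitions $\lambda$ with $\partial\lambda=\mu$ to the triples $(\tau,x,y)$,
where $\tau$ is a weakly decreasing remainder sequence and $x,y$ are
non-negative integers, subject to the following conditions.
\begin{itemize}
\item[(A)] If $\tau$ is empty, then $x\ge1$ and $y\ge1$.
\item[(B)] If $\tau$ and $\mu$ are non-empty and the remainder of the smallest
part of $\mu$ is at least~$\tau_1$, then $x+y\ge1$.
\end{itemize}
The smallest part of $\lambda$ is divisible by $s$ if $\tau$ is empty, and
otherwise its remainder is the last entry of~$\tau$. Moreover,
\begin{equation}\label{eq:hook}
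h_1(\lambda)=c_s(\lambda)+\ell(\lambda)-\ell(\tau)-\varepsilon_1(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\ell(\mu)$, and write $\langle n\rangle$ for the element of
$\{1,\dots,s\}$ congruent to~$n$. Let $\lambda$ be a partition of length
$\ell\ge1$. We have $\pi_i<0$ for $i\ge\ell$. For $i<\ell$ we have $\pi_i\le0$
if and only if $\lambda_{i+1}\le\langle\lambda_i\rangle$. Therefore
$\partial\lambda=\mu$ holds if and only if $\ell>p$ and
\begin{alignat}{2}
&\lambda_i\equiv\mu_i\quad\text{and}\quad\mu_i<\lambda_{i+1}\le\mu_i+s
&\qquad&\text{for }1\le i\le p,\label{eq:top}\\
&\lambda_{i+1}\le\langle\lambda_i\rangle&&\text{for }p<i<\ell.\label{eq:bottom}
\end{alignat}

\medskip\noindent
{\sc Step 1: a parametrization.} Suppose that $\partial\lambda=\mu$, and let
$v=(\langle\lambda_{p+1}\rangle,\dots,\langle\lambda_\ell\rangle)$. By
\eqref{eq:bottom}, this non-empty sequence is weakly decreasing. It therefore
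consists of $y$ entries equal to $s$, followed by~$\tau$. This gives the
assertion about the smallest part. The residue classes of all parts of
$\lambda$ are determined by $\mu$ and~$v$. By \eqref{eq:top} and
\eqref{eq:bottom}, for $2\le i\le\ell$ the part $\lambda_i$ is the smallest
integer in its class that exceeds $\mu_{i-1}$. The part $\lambda_1$ is then
determined by $g_1(\lambda)$.

Conversely, let $v=(v_1,\dots,v_{\ell-p})$ be any non-empty weakly decreasing
sequence in $\{1,\dots,s\}$. Define $\lambda_2,\dots,\lambda_\ell$ by the rule
just given, and let $\lambda_1\ge\lambda_2$ be any positive integer in the
prescribed class. For $2\le i\le p$ we have $\lambda_i>\mu_{i-1}\ge\mu_i$ and
$\lambda_i\equiv\mu_i$, hence $\lambda_i\ge\mu_i+s\ge\lambda_{i+1}$. For
$p<i<\ell$ we have $\lambda_i\ge v_{i-p}\ge v_{i-p+1}=\lambda_{i+1}$. So
$\lambda$ is a partition that satisfies \eqref{eq:top} and \eqref{eq:bottom}.
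As $\lambda_1$ varies, $g_1(\lambda)$ takes each non-negative value once, with
one exception: if $p=0$ and $v=(s)$, it takes each positive value once.

\medskip\noindent
{\sc Step 2: the range of $x$.} Let $t=\ell(\tau)$. For $i>p$, the integer
$\pi_i$ is congruent to $\lambda_i$. It lies in $[1-s,0]$ if $i<\ell$, and in
$[-s,-1]$ if $i\ge\ell$. Writing $0^j$ for $j$ zeros, we conclude that
\begin{equation}\label{eq:pi}
(\pi_1,\pi_2,\dots)=
\begin{cases}
(\mu_1,\dots,\mu_p,\ 0^{y},\ \tau_1-s,\dots,\tau_t-s,\ -s,-s,\dots)&\text{if }t>0,\\
(\mu_1,\dots,\mu_p,\ 0^{y-1},\ -s,-s,\dots)&\text{if }t=0.
\end{cases}
\end{equation}
The differences $s-\tau_1$, $\tau_j-\tau_{j+1}$ and $\tau_t$ are all less
than~$s$. Hence \eqref{eq:shift} gives $g_{i+1}(\lambda)=g_i(\mu)$ for all
$i\ge1$, except that $g_{i+1}(\lambda)=g_i(\mu)+1$ in the following two cases:
\begin{itemize}
\item[(a)] $t=0$ and $i=\ell-1\ge1$;
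\item[(b)] $t>0$, $y=0$, $i=p\ge1$, and the remainder of $\mu_p$ is at least
$\tau_1$.
\end{itemize}
Thus $x=g_1(\lambda)+1$ if (a) or (b) occurs, and $x=g_1(\lambda)$ otherwise.
If $t=0$ and (a) does not occur, then we are in the exceptional case of Step~1.
Consequently, for fixed $v$, the number $x$ takes each positive value once if
$t=0$ or if (b) occurs, and otherwise it takes each non-negative value once.
Together with the requirement that $v$ be non-empty, these are exactly the
conditions (A) and~(B).

\medskip\noindent
{\sc Step 3: the hook length.} We sum
$\lfloor\lambda_i/s\rfloor-\lfloor\pi_i/s\rfloor=g_i(\lambda)+1$ over
$1\le i\le\ell$. By~\eqref{eq:pi}, the result is
$\|\lambda\|-(\|\mu\|-t-\varepsilon_1(\lambda))=c_s(\lambda)+\ell$, which
is~\eqref{eq:hook}.
\end{proof}

We record the inverse map found in the proof.

\begin{construction}[\sc Addition of a rim]\label{add}
Let $\mu$ be a partition of length $p$, let $(\tau,x,y)$ be a triple as in
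Lemma~\ref{onerim}, and put $\ell=p+y+\ell(\tau)$. Require
$\lambda_1,\dots,\lambda_\ell$ to be congruent to the entries of
$(\mu_1,\dots,\mu_p,0^y,\tau)$. For $2\le i\le\ell$, let $\lambda_i$ be the
smallest integer in its class that exceeds $\mu_{i-1}$. Choose
$\lambda_1\ge\lambda_2$ in its class so that $c_s(\lambda)=c_s(\mu)+x$.
\end{construction}

\subsection{The case of flat partitions}\label{sec:flat}

A partition is \Dfn{flat} if $c_s(\lambda)=0$. For each remainder sequence
$\rem$ there is exactly one flat partition $\lambda^\circ$ with this remainder
sequence and without multiples of~$s$, namely
\[
\lambda^\circ_j=\rho_j+s\cdot\#\{i\in\Asc(\rem):i\ge j\}.
\]
Any partition $\nu$ with $\rem_s(\nu)=\rem$ and $r_s(\nu)=0$ is the
componentwise sum of $\lambda^\circ$ and $s\col_s(\nu)'$. In particular, it is
determined by $\col_s(\nu)$ and has size $|\lambda^\circ|+s|\col_s(\nu)|$.

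The Stockhofe--Keith map $\Phi$ acts on a flat partition $\lambda$ with
remainder sequence $\rem$ as follows; see \cite[Sec.~3]{XK} or
\cite[Sec.~2]{AK}. First, multiples of $s$ are deleted as long as the partition
stays flat, and $a$ is recorded for each deleted part~$as$. One multiple
survives from each block of equal multiples that lies between the $j$-th and
the $(j+1)$-st non-multiple with $\rho_j\ge\rho_{j+1}$, and no others. The
survivors are then deleted from top to bottom. When such a part $as$ is
deleted, the $j$ parts above it are lowered by~$s$, and $a+j$ is recorded. Let
$\sigma(\lambda)$ be the partition formed by the recorded numbers. Then
$\Phi(\lambda)$ is the partition $\nu$ with $\rem_s(\nu)=\rem$, $r_s(\nu)=0$
and $\col_s(\nu)=\sigma(\lambda)$. Thus $\Phi$ satisfies the first three
conditions in~\eqref{eq:main}. It also satisfies the fourth.

\begin{proposition}\label{SK}
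If $\lambda$ is flat, then so is $\partial\lambda$, and
$\partial\Phi(\lambda)=\Phi(\partial\lambda)$.
\end{proposition}

\begin{proof}
We may assume that $\lambda\neq\emptyset$. The partition $\mu=\partial\lambda$
arises by deleting the first $s$ columns of~$\lambda$, so it is flat. The outer
layer of $\lambda$ is $(\tau,0,y)$, where $\tau$ is the non-empty sequence of
parts less than $s$, and $y$ is the number of parts equal to~$s$. Let $p$ be
the length of $\rem_s(\mu)$. Put $\eta=1$ if $p\ge1$ and
$\rho_p\ge\rho_{p+1}$, and $\eta=0$ otherwise. Flatness forces $y\ge\eta$. By
the description above, $\sigma(\lambda)$ arises from $\sigma(\mu)$ by
increasing all parts by~$1$ and then adding $\eta$ parts $p+1$ and $y-\eta$
parts~$1$.

Since $y\ge\eta$, Lemma~\ref{onerim} provides a partition $\nu$ with
$\partial\nu=\Phi(\mu)$ and outer layer $(\tau,y,0)$. It has remainder sequence
$\rem$ and no multiple of~$s$. In Step~2 of the proof of the lemma, case~(b)
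occurs for $\nu$ if and only if $\eta=1$. That step therefore shows that
$\col_s(\nu)$ arises from $\col_s(\Phi(\mu))=\sigma(\mu)$ by the same rule.
Hence $\nu=\Phi(\lambda)$.
\end{proof}

Once Theorem~\ref{main} is proved, it follows that $\Phi(\lambda)$ and
$\lambda^*$ have the same $s$-symbol, and so $\lambda^*=\Phi(\lambda)$ for all
flat~$\lambda$. Since a flat partition has $h_i(\lambda)=\lambda'_{is}$, we
obtain in addition that $h_i(\Phi(\lambda))=\lambda'_{is}$ for all~$i$.

\subsection{The case of strictly increasing remainder sequences}

In this case the involution of~\cite{AEF} has a property that does not extend
to any other remainder sequence.

\begin{proof}[Proof of Proposition~\ref{rowcol}]
Let $\rem_s(\lambda)$ be strictly increasing. Put
$\nu_i=\lfloor\lambda_i/s\rfloor$, and mark the cell $(i,\nu_i+1)$ whenever
$\lambda_i\not\equiv0$. The marked cells are outer corners of~$\nu$, and the
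involution of \cite[Construction~2]{AEF} reflects this marked diagram in the
main diagonal. The parts of $\row_s(\lambda)$ are the lengths of the rows of
$\nu$ without a mark. Furthermore, $g_i(\lambda)$ equals $\nu_i-\nu_{i+1}-1$ if
row $i+1$ is marked, and $\nu_i-\nu_{i+1}$ otherwise. A mark in row $i+1$ lies
below a column of length~$i$. So the parts of $\col_s(\lambda)$ are the lengths
of the columns of $\nu$ without a mark, and the reflection interchanges
$\row_s$ and $\col_s$.

Now suppose that $\rho_j\ge\rho_{j+1}$ for some~$j$. Then
$\lambda^\circ_j=as+\rho_j$ and $\lambda^\circ_{j+1}=as+\rho_{j+1}$ for some
$a\ge0$. The partition
\[
(\lambda_1^\circ+s,\dots,\lambda_j^\circ+s,\ (a+1)s,\
\lambda^\circ_{j+1},\lambda^\circ_{j+2},\dots)
\]
has $(\row_s,\col_s)=((a+1),\emptyset)$ and size $|\lambda^\circ|+s(a+1+j)$. A
partition with the same remainder sequence and
$(\row_s,\col_s)=(\emptyset,(a+1))$ has size $|\lambda^\circ|+s(a+1)$. Hence no
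bijection exists.

Finally, let $s\ge2$. A partition of $2s+2$ with
$(\row_s,\col_s)=(\emptyset,(1))$ arises from a flat partition of $s+2$ without
multiples of $s$ by adding $s$ to the first part. Inserting a new part $s$
instead defines an injection into the partitions of $2s+2$ with
$(\row_s,\col_s)=((1),\emptyset)$. This injection misses $(s+1,s,1)$, because
$(s+1,1)$ is not flat.
\end{proof}

\section{The general case}\label{sec:4}

We now iterate Lemma~\ref{onerim}. Let $e$ be the smallest non-negative integer
with $\partial^e\lambda=\emptyset$. For $1\le i\le e$, let
$(\tau^{(i)},x_i,y_i)$ be the outer layer of $\partial^{i-1}\lambda$. We call
these triples the \Dfn{layers} of~$\lambda$. By Lemma~\ref{onerim}, the number
$\varepsilon_i=\varepsilon_i(\lambda)$ equals $1$ if $\tau^{(i)}$ is empty and
$0$ otherwise.

\begin{lemma}\label{layers}
Taking layers is a bijection from the set of all partitions to the set of
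finite sequences $(\tau^{(i)},x_i,y_i)_{1\le i\le e}$, $e\ge0$, where the
$\tau^{(i)}$ are weakly decreasing remainder sequences and the $x_i,y_i$ are
non-negative integers, subject to the following conditions.
\begin{itemize}
\item[(A$'$)] If $\tau^{(i)}$ is empty, then $x_i\ge1$ and $y_i\ge1$.
\item[(B$'$)] If $i<e$, if $\tau^{(i)}$ and $\tau^{(i+1)}$ are non-empty, and
if the last entry of $\tau^{(i+1)}$ is at least the first entry of
$\tau^{(i)}$, then $x_i+y_i\ge1$.
\end{itemize}
For $1\le i\le e$ we have
$\rem_s(\partial^{i-1}\lambda)=\tau^{(e)}\tau^{(e-1)}\cdots\tau^{(i)}$ and
\begin{equation}\label{eq:sums}
\begin{gathered}
c_s(\partial^{i-1}\lambda)=\sum_{j\ge i}x_j,\qquad
r_s(\partial^{i-1}\lambda)=\sum_{j\ge i}y_j,\\
h_i(\lambda)=\sum_{j\ge i}(x_j+y_j)+\sum_{j>i}\ell(\tau^{(j)})-\varepsilon_i.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{onerim} by induction on~$e$. Here
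(B) turns into (B$'$), because the remainder of the smallest part of
$\partial^i\lambda$ is zero if $\tau^{(i+1)}$ is empty, and is the last entry
of $\tau^{(i+1)}$ otherwise. The formulas for $\rem_s$, $c_s$ and $r_s$ hold by
the definition of the layers. The last formula is \eqref{eq:hook} for
$\partial^{i-1}\lambda$, a partition of length
$\sum_{j\ge i}(y_j+\ell(\tau^{(j)}))$.
\end{proof}

The conditions (A$'$) and (B$'$) are symmetric in $x_i$ and~$y_i$. The
following map is therefore well defined.

\begin{construction}[\sc The involution]\label{general}
Let $\lambda$ have the layers $(\tau^{(i)},x_i,y_i)_{1\le i\le e}$. Start with
the empty partition and apply Construction~\ref{add} with the triples
$(\tau^{(i)},y_i,x_i)$ for $i=e,e-1,\dots,1$. The result is $\lambda^*$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{main}]
The $s$-symbol determines $e$, since the empty partition is the only one with
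empty remainder sequence and $r_s=0$. It then determines the layers, and hence,
by Lemma~\ref{layers}, the partition.

Construction~\ref{general} is an involution. It commutes with $\partial$,
because $\partial$ deletes the first layer. By Lemma~\ref{layers}, it satisfies
the other conditions in~\eqref{eq:main} and preserves every~$h_i$. It therefore
preserves $|\lambda|=|\rem_s(\lambda)|+s\sum_ih_i(\lambda)$.

If $f$ is any map that satisfies~\eqref{eq:main}, then
$\partial^if(\lambda)=f(\partial^i\lambda)$ for all~$i$. So $f(\lambda)$ has
the same $s$-symbol as $\lambda^*$, and $f(\lambda)=\lambda^*$.
\end{proof}

\begin{example}
The layers of the partition in Example~\ref{ex:1} are
\[
(\emptyset,2,1),\quad((2,1),0,0),\quad((1),0,1),\quad((2),1,0),\quad((1,1),0,0).
\]
Construction~\ref{general} produces the last column of the table there, from
bottom to top.
\end{example}

\begin{proof}[Proof of Corollary~\ref{unimodal}]
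Group the partitions according to the sequences $\tau^{(i)}$ and the sums
$u_i=x_i+y_i$. By Lemma~\ref{layers}, both $\rem_s$ and $H_s$ are constant on
each group. Within a group, the pairs $(x_i,y_i)$ range independently over the
solutions of $x_i+y_i=u_i$ with $x_i,y_i\ge\varepsilon_i$. Writing
$P_u=R^u+R^{u-1}C+\dots+C^u$, we see that the sum of
$R^{r_s(\lambda)}C^{c_s(\lambda)}$ over the group is
\[
\prod_{i=1}^e(RC)^{\varepsilon_i}P_{u_i-2\varepsilon_i}.
\]
Since $P_uP_v=\sum_{j=0}^{\min(u,v)}(RC)^jP_{u+v-2j}$, the polynomial
$\sum_{r,c}N(r,c)R^rC^c$ is a sum of terms $(RC)^jP_u$. The coefficients of
each such term satisfy both assertions.
\end{proof}

\section{Proof of Theorem~\ref{quasi}}\label{sec:5}

We encode the layers by a word over the alphabet
\[
\lR<\lC<1<2<\dots<s-1,
\]
whose letters $1,\dots,s-1$ we call \Dfn{numbers}. A layer is encoded by the
\Dfn{block}
\[
B(\tau,x,y)=
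\begin{cases}
\lC^x\,\lR^y\,\tau&\text{if $\tau$ is non-empty},\\
\lC^{x-1}\,\lR^y\,\lC&\text{if $\tau$ is empty}.
\end{cases}
\]
We let $\omega(\emptyset)$ be the empty word. If $\lambda$ has outer layer
$(\tau,x,y)$, we let $\omega(\lambda)$ be the concatenation
$\omega(\partial\lambda)\,B(\tau,x,y)$. Then $\omega(\lambda)$ is a shuffle of
$\rem_s(\lambda)$, $\lR^{r_s(\lambda)}$ and $\lC^{c_s(\lambda)}$. In
Example~\ref{ex:1} we have
$\omega(\lambda)=1\,1\,\lC\,2\,\lR\,1\,2\,1\,\lC\,\lR\,\lC$, with ascent set
$\{3,5,6,10\}$.

\begin{lemma}\label{words}
The non-zero $s$-hook lengths of a partition are distinct. The map
\[
\lambda\mapsto\omega(\lambda)\,\lC^{\,c-c_s(\lambda)}\,\lR^{\,r-r_s(\lambda)}
\]
is a bijection from $\mathcal P(\rem,r,c)$ to the set of shuffles of $\rem$,
$\lR^r$ and $\lC^c$, and the image of $\lambda$ has ascent set $H_s(\lambda)$.
\end{lemma}

\begin{proof}
Call a word \Dfn{reduced} if it is empty, or ends with a number, or ends with
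$\lR\lC$. Every word factors uniquely as $V\lC^x\lR^y$ with $V$ reduced and
$x,y\ge0$; here $V$ is the longest reduced prefix. Since $V$ does not end
with~$\lR$, this word has the same ascents as~$V$. For the second assertion it
therefore suffices to show that $\omega$ is a bijection from partitions to
reduced words, and that $\Asc(\omega(\lambda))=H_s(\lambda)$.

If $\mu\ne\emptyset$, then $\omega(\mu)$ ends with the remainder of the
smallest part of $\mu$ when that remainder is non-zero, and with $\lR\lC$
otherwise. So, with $V=\omega(\mu)$, condition (B) reads as follows.
\begin{itemize}
\item[(B$''$)] If $\tau$ is non-empty, $x=y=0$, and $V$ is non-empty, then the
last letter of $V$ is less than~$\tau_1$.
\end{itemize}
We claim that a non-empty reduced word $W$ has exactly one factorization
$W=V\,B(\tau,x,y)$ in which $V$ is reduced, $\tau$ is weakly decreasing, and
(A) and (B$''$) hold. If $W$ ends with $\lR\lC$, then $\tau$ must be empty. We
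delete the last letter and factor the rest as $V\lC^{x-1}\lR^y$, which gives
$x,y\ge1$. If $W$ ends with a number, then (B$''$) forces $\tau$ to be the
longest weakly decreasing suffix of $W$ that consists of numbers. We factor the
rest as $V\lC^x\lR^y$, and (B$''$) holds by the maximality of~$\tau$. This
proves the claim. By Lemma~\ref{onerim} and induction on the length of the
word, $\omega$ is a bijection.

Now let $W=\omega(\lambda)=V\,B(\tau,x,y)$. If $\tau$ is empty, $W$ has exactly
one ascent beyond those of~$V$, just before its last letter. If $\tau$ is
non-empty, $W$ has exactly one ascent beyond those of~$V$, just
before~$\tau_1$, unless $W=\tau$; here we use (B$''$) when $x=y=0$. The word
$W$ has length $c_s(\lambda)+\ell(\lambda)$. By~\eqref{eq:hook}, the position
of the new ascent is $h_1(\lambda)$, and $h_1(\lambda)=0$ if $W=\tau$. By
induction, the non-zero $s$-hook lengths are the ascents of $W$, read from
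right to left. In particular, they are distinct.
\end{proof}

For a word $w$ of length $N$ we write $F_w=F_{N,\Asc(w)}$. We need the shuffle
theorem of Stanley~\cite{Sta} and Gessel~\cite{Ges}: if the words $u$ and $v$
have no letter in common, then
\begin{equation}\label{eq:shuffle}
F_uF_v=\sum_wF_w,
\end{equation}
where $w$ runs over the shuffles of $u$ and~$v$. We recall the proof, which
allows repeated letters within $u$ and within~$v$. The terms of $F_w$
correspond to the sequences $(i_1,w_1),\dots,(i_N,w_N)$ that are weakly
decreasing in lexicographic order. Two such sequences for $u$ and $v$ merge in
exactly one way into such a sequence for a shuffle of $u$ and~$v$.

\begin{proof}[Proof of Theorem~\ref{quasi}]
By Lemma~\ref{words}, the left-hand side is the sum of $F_w$ over all shuffles
$w$ of $\rem$, $\lR^r$ and $\lC^c$. Now apply \eqref{eq:shuffle} twice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
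For (i), we sum Theorem~\ref{quasi}, with $r=m_0$ and $c=m_s$, over all
shuffles $\rem$ of the constant words $j^{m_j}$, $1\le j\le s-1$. Put
$N=m_0+\dots+m_s$. By~\eqref{eq:shuffle}, the number in question is the
coefficient of $F_{N,H}$ in $F_{m_0,\emptyset}\cdots F_{m_s,\emptyset}$, and it
is zero if $H\not\subseteq\{1,\dots,N-1\}$. This is symmetric in
$m_0,\dots,m_s$.

For (ii), write $\Sigma A$ for the sum of the elements of $A$. The substitution
$z_i=Q^i$ gives
\begin{equation}\label{eq:spec}
F_{N,A}\mapsto Q^{\Sigma A}/(Q;Q)_N.
\end{equation}
Since $|\lambda|=|\rem|+s\,\Sigma H_s(\lambda)$, this
proves~\eqref{eq:trinomial}. If we put instead $z_i=Q^i$ for $i\le n$ and
$z_i=0$ for $i>n$, then $F_{N,A}$ becomes
$Q^{\Sigma A}\left[\begin{smallmatrix}n-\#A+N\\N\end{smallmatrix}\right]_Q$ for
$n\ge\#A$, and $0$ otherwise. Multiplying by $t^n$ and summing over $n$ gives
$t^{\#A}Q^{\Sigma A}/(t;Q)_{N+1}$, and the first formula follows.
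\end{proof}

\section{Proof of Theorem~\ref{ranks}}\label{sec:6}

We translate \eqref{eq:ranks} into a condition on words, fold the words into a
strip, and then separate off the remainder sequence by the shuffle theorem.

Put $a=k-1\ge0$ and $b=M-k-1\ge1$. The \Dfn{height} of a prefix of a word is
its number of letters $\lC$ minus its number of letters~$\lR$. The height of a
number in the word is the height of the prefix that ends with it. A
\Dfn{valley} is a factor $\lR\lC$, and its height is that of the prefix that
ends with its~$\lR$.

Fix a remainder sequence $\rem$ of length $m$ and an integer $L\ge0$. We
consider two sets of shuffles of $\rem$, $\lR^L$ and $\lC^L$. The set
$\mathcal W$ consists of those in which all numbers have height in $[-a,b]$ and
all valleys have height in $[-a,b-2]$. The set $\mathcal S$ consists of those
in which all prefixes have height in $[-a,b]$.

\begin{lemma}\label{translate}
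The bijection of Lemma~\ref{words} maps the partitions in
$\mathcal P(\rem,L,L)$ that satisfy \eqref{eq:ranks} onto~$\mathcal W$.
\end{lemma}

\begin{proof}
The prefix $\omega(\partial^{i-1}\lambda)$ ends with the block of the $i$-th
layer and has height $\delta_i(\lambda)$. If $\varepsilon_i=0$, this block
contains no valley and at least one number, and all its numbers have height
$\delta_i(\lambda)$. If $\varepsilon_i=1$, it contains no number and one
valley, of height $\delta_i(\lambda)-1$. There are no further valleys, since no
block ends with~$\lR$. So the word lies in $\mathcal W$ if and only if
$-a+\varepsilon_i\le\delta_i(\lambda)\le b-\varepsilon_i$ for all~$i$, which
is~\eqref{eq:ranks}.
\end{proof}

\begin{lemma}\label{fold}
There is a bijection $W\mapsto\widetilde W$ from $\mathcal W$ to $\mathcal S$
such that $\Asc(W)$ arises from $\Asc(\widetilde W)$ by omitting the valleys of
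height $b-1$.
\end{lemma}

\begin{proof}
Let $W\in\mathcal W$. If the minimal height of a prefix were less than $-a$,
the shortest prefix of this height would be a proper prefix ending with~$\lR$,
followed by $\lC$ or by a number. Both possibilities are excluded, so all
heights are at least~$-a$.

An \emph{excursion} is a factor that starts at height $b$ with the letter $\lC$
and ends at the first return to height~$b$. Since $W$ ends at height~$0$, every
prefix of height greater than $b$ ends inside an excursion. An excursion
contains no number and no valley, so it equals $\lC^j\lR^j$ for some $j\ge1$.
It is neither preceded by $\lR$ nor followed by~$\lC$, because there is no
valley of height~$b$. In particular, no two excursions are adjacent. Let
$\widetilde W\in\mathcal S$ be the word obtained by replacing each excursion
$\lC^j\lR^j$ by $(\lR\lC)^j$. The valleys of $\widetilde W$ are those of $W$,
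together with the valleys inside the new factors, which have height $b-1$. The
numbers stay in place, and so the ascents that involve a number do not change.
This proves the assertion about ascents.

Conversely, in a word of $\mathcal S$, replace each maximal run $(\lR\lC)^j$ of
consecutive valleys of height $b-1$ by $\lC^j\lR^j$. Such a run is neither
preceded by $\lR$ nor followed by~$\lC$, because no height exceeds~$b$. Hence
no valley is created, and the result lies in~$\mathcal W$. Its excursions are
exactly the new factors. Since a word in $\mathcal W$ has no valley of height
$b-1$ and no adjacent excursions, the two maps are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranks}]
Let $G_{\rem,L}$ be the sum of $Q^{\|\lambda\|}$ over the partitions in
$\mathcal P(\rem,L,L)$ that satisfy~\eqref{eq:ranks}. By Lemmas~\ref{words}
and~\ref{translate},
\[
G_{\rem,L}=\sum_{W\in\mathcal W}Q^{\amaj(W)}.
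\]
Let $\mathcal U$ be the set of shuffles of $\lR^L$ and $\lC^L$ all of whose
prefixes have height in $[-a,b]$. Then $\mathcal S$ is the disjoint union, over
$u\in\mathcal U$, of the sets of shuffles of $u$ and~$\rem$. For each
$u\in\mathcal U$, choose a word $\hat u$ of length $2L$ in negative integers
whose ascents are exactly at the valleys of $u$ of height different from $b-1$.
Suppose that $\widetilde W$ is a shuffle of $u$ and $\rem$, and replace its
subword $u$ by~$\hat u$. By Lemma~\ref{fold}, the resulting shuffle of $\hat u$
and $\rem$ has ascent set $\Asc(W)$, and every shuffle of $\hat u$ and $\rem$
arises once. Hence \eqref{eq:shuffle} and \eqref{eq:spec} give
\[
G_{\rem,L}=Q^{\amaj(\rem)}\qbin{2L+m}{m}\sum_{u\in\mathcal U}Q^{\amaj(\hat u)}.
\]
The sum on the right does not depend on~$\rem$, so it equals $G_{\emptyset,L}$.

We now let $L\to\infty$. By Section~\ref{sec:empty}, the limit of
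$G_{\emptyset,L}$ is the sum of $Q^{|\nu|}$ over all partitions $\nu$ with
$2-k\le\nu_i-\nu'_i\le M-k-2$ for all diagonal cells. By the theorem of Andrews
and Bressoud, the generating function of the partitions with remainder sequence
$\rem$ that satisfy \eqref{eq:ranks} is therefore
\[
\frac{q^{|\rem|}Q^{\amaj(\rem)}}{(Q;Q)_m}
\prod_{\substack{j\ge1\\ j\not\equiv0,\pm k\ (\mathrm{mod}\ M)}}\frac1{1-Q^j}.
\]
By \eqref{eq:trinomial} with $r=0$ and $c\to\infty$, the first factor counts
the partitions with remainder sequence $\rem$ and no part divisible by~$s$. The
product counts the partitions into multiples of $s$ that are not congruent to
$0$ or $\pm ks$ modulo~$Ms$. Taking the union of the parts completes the proof.
\end{proof}

\end{document}
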